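# Seidel's equivariant pair-of-pants theorem via Borsuk–Ulam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Seidel's theorem that the equivariant pair-of-pants product becomes an isomorphism once the equivariant parameter is inverted. The solutions concentrated at a fixed point are identified with the antipodal pairs of zeros of an odd map $S^k\to\mathbb R^k$, so their number is odd. The proof needs no index formula, Krein theory, model bifurcations, coproduct or virtual perturbations.

## 1. Introduction

Let $(M,\omega=d\lambda)$ be a Liouville domain. Let $\phi$ be a symplectic automorphism with $\phi^*\lambda-\lambda=dG$, where $G$ vanishes near $\partial M$. Assume that the fixed points of $\phi^2$ are nondegenerate and lie in the interior. Seidel [Se] constructs a chain map of $\mathbb F_2[[h]]$-modules
$$\wp:\big(CF(\phi)\otimes CF(\phi)\big)[[h]]\longrightarrow CF(\phi^2)[[h]].$$
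The source has differential $d\otimes1+1\otimes d+h(1+\mathrm{swap})$, and the target has the equivariant Floer differential $d_{eq}$. The construction uses almost complex structures and a Hamiltonian term $H$. These data are *regular* if all the moduli spaces involved are cut out transversally.

**Theorem 1.** *Fix any choice of the almost complex structures. If $H$ is sufficiently $C^\infty$-small and the data are regular, then the induced map*
$$H^*\big(\mathbb Z/2;CF(\phi)\otimes CF(\phi)\big)\longrightarrow HF^*_{eq}(\phi^2)$$
*becomes an isomorphism after tensoring with $\mathbb F_2((h))$.*

Such data exist. Take any $H$ as in Seidel's construction. Generic almost complex structures are regular for all of $H,H/2,H/3,\dots$ at once, and the theorem applies to $H/m$ for large $m$.

Theorem 1 is [Se, Theorem 1.3], in the precise form given in [Se, Addendum 1.4], but without the genericity assumption on action values [Se, Setup 6.8].

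### Previous proofs

The action filtration reduces the theorem to showing that each fixed point $x$ of $\phi$ makes a nonzero local contribution to $\wp$. This is the difficult step.

* Seidel [Se, §§5–6] shows in stages that the contribution depends only on the component of $D\phi_x$ among symplectic matrices without eigenvalues $\pm1$. He classifies the components by Krein theory, computes one case, and reaches the others through three families of model examples.
* Shelukhin and Zhao [SZ] extend the theorem to all primes and to action windows, and remove the genericity assumption. Following [Se, Remark 6.10], they construct an equivariant coproduct. They develop local equivariant Floer cohomology and show that the local composite of product and coproduct is invertible.
* Versions for closed manifolds are due to Shelukhin [Sh], Sugimoto [Su] and, in general, Bai and Xu [BX]; see also [BSWX]. In [BX] the product is defined by global Kuranishi charts and abstract perturbations.

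### What is new

The contribution of this paper is a direct, elementary computation of the local term for the product exactly as Seidel defined it. Let $\mathcal C$ be the cokernel of the Cauchy–Riemann operator at the constant map $x$, and put $k=\dim\mathcal C$.

1. The involution of the pair of pants acts on $\mathcal C$ by $-1$, because the quotient surface is a cylinder, where there is no cokernel.
2. One $L^2$ identity, equation (4) below, shows that this same space $\mathcal C$ is an obstruction space for *every* compatible almost complex structure.
3. The contraction principle therefore turns the local problem into a single odd map $S^k\to\mathcal C$, and Borsuk's theorem counts its zeros.

We never need the value of $k$, and we use no gluing or cobordism of moduli spaces beyond what defines $\wp$.

Several ideas are borrowed. The filtration argument and the case $c=0$ of (4) are Seidel's. He also remarks, after [Se, Lemma 6.11], that obstruction theory should in principle determine the local terms. Our count is an instance of the classical Euler class principle behind equivariant localization, for which we claim no novelty; see [Lee] for its use in computing quantum Steenrod operations. The quadratic form in the proof of (4) is the one that defines the signature of a flat symplectic bundle; see [KPW].

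## 2. Definitions and standard tools

From [Se] we take only the construction needed to state the theorem: generic data are regular, the counts below are finite, $d_{eq}^2=0$, and $\wp$ is a chain map. We recall the definitions from [Se, §§3–4].

**Parameters.** Write points of $S^\infty=\bigcup S^i$ as $v=(\nu_0,\nu_1,\dots)$. The function $f=\sum m\nu_m^2$ has critical points $\pm p_i$, where $p_i$ is the $i$-th basis vector. Use a metric for which the coordinate reflections and the shift $\tau v=(0,\nu_0,\nu_1,\dots)$ are isometries. Let $w_v$ be the negative gradient line with $w_v(0)=v$. Then $w_{-v}=-w_v$ and $w_{\tau v}=\tau w_v$.

The set of $v$ for which $w_v$ runs from $\pm p_i$ to $p_0$ is
$$P^i=\{v\in S^i:\ \nu_0>0,\ \nu_i\ne0\}.$$
Indeed, the flow preserves each coordinate hyperplane, hence the sign of each coordinate. The point $\pm p_i$ is a nondegenerate maximum on $S^i$ and a nondegenerate minimum on $\{\nu_0=\dots=\nu_{i-1}=0\}$, so these spheres contain its unstable and stable manifolds. Thus the last and first nonzero coordinates of $v$ determine the limits of $w_v$.

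**The surface.** Let $Z=\mathbb R\times\mathbb R/\mathbb Z$, with coordinates $(s,t)$. The pair of pants $(\Sigma,j)$ is the double cover $\pi:\Sigma\to Z$ branched at $(0,0)$ and trivial over $s>0$. Its covering involution is $\gamma$. The connected surface $\tilde\Sigma=\Sigma\times_Z\mathbb R^2$ carries $\gamma$ and a deck transformation $\theta$, with $t\circ\gamma=t$ and $t\circ\theta=t+1$.

Give $\Sigma$ a $\gamma$-invariant conformal metric equal to $ds^2+dt^2$ for $|s|\ge1$.

**Almost complex structures.** The complex $CF(\phi)$ uses a family $J_{\phi,t}=\phi_*J_{\phi,t+1}$. The differential $d_{eq}$ uses a family $J_{eq,v,t}$, locally constant in $v$ near each $\pm p_i$. Seidel's choices for the product assemble into a smooth family $\mathbf J(v,z)$ of compatible structures on $M$, indexed by $S^\infty\times\tilde\Sigma$, with
$$\mathbf J(v,z)=\phi_*\mathbf J(v,\theta z)=\mathbf J(-v,\gamma z)=\mathbf J(\tau v,z).$$
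It equals $J_{\phi,t}$ for $s\ge2$, and $J_{eq,\pm v,t}$ on the two sheets over $s\le-2$. The usual convexity condition keeps solutions away from $\partial M$. Put
$$J_{v,z}=\mathbf J\big(w_v(s(z)),z\big).$$

Over $z\in\tilde\Sigma$ we measure lengths in $M$ using $g_{t(z)}$, where $g_t=\omega(\cdot,J_{\phi,t}\cdot)$. Since $\phi:(M,g_{t+1})\to(M,g_t)$ is an isometry, pointwise norms descend to $\Sigma$. The definitions give three properties.

* **(J1)** $J_{-v,\gamma z}=J_{v,z}=J_{\tau v,z}$.
* **(J2)** For fixed $N$, the family $J_{v,z}$ is smooth on $S^N\times\tilde\Sigma$. It and each of its derivatives along $\tilde\Sigma\times M$ are bounded uniformly in $(v,z)$.
* **(J3)** For $v$ in a compact subset of $P^i$, $J_{v,z}$ is locally constant in $v$ and $s$ once $|s|$ is large.

**The product.** The Hamiltonian $H_{s,t}=H_{s,t+1}\circ\phi^{-1}$ is supported in $1<s<2$ and vanishes near $\partial M$. It defines the $\gamma$-invariant one-form $Y=X_{H_{s,t}}\,dt$ on $\tilde\Sigma$. Let $\mathcal M^i(y,x^+,x^-)$ be the space of pairs $(v,u)$, with $v\in P^i$ and $u:\tilde\Sigma\to M$, such that
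$$u(z)=\phi(u(\theta z)),\qquad (du-Y)\circ j=J_{v,z}\circ(du-Y).\tag{1}$$
On the two sheets, $u$ tends to $x^\pm\in\operatorname{Fix}\phi$ as $s\to+\infty$, and to $y,\phi(y)\in\operatorname{Fix}\phi^2$ as $s\to-\infty$. The sign of $\nu_i$ specifies which sheet carries $y$. With $\#$ counting isolated points mod 2,
$$\wp(x^+\otimes x^-)=\sum_{i,y}h^i\,\#\mathcal M^i(y,x^+,x^-)\,y .$$

**The differential.** One has $d_{eq}=d+\sum_{i\ge1}h^i(d^{i,+}+d^{i,-})$. The coefficient of $y$ in $d^{i,\pm}y'$ counts isolated pairs $(w,u)$ modulo translation. Here $w$ is a gradient line from $\pm p_i$ to $p_0$, and $u$ is a $\phi^2$-twisted $J_{eq,w(s),t}$-holomorphic cylinder. Its limit at $+\infty$ is $y'$. Its limit at $-\infty$ is $y$ for the sign $+$, and $\phi(y)$ for the sign $-$.

**Standard analysis.** Write $\|\cdot\|_m$ for the $W^{m,2}$ norm and $\|\cdot\|$ for the $L^2$ norm. The symbol $\lesssim$ hides constants independent of $v\in S^N$ and of small $H$. We use four textbook facts; see [Sa, Lectures 1–2], [Sc, Chapters 2–3] and [MS, Chapter 4 and Appendix B].

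* **(A1)** A linear Cauchy–Riemann operator that is translation invariant and nondegenerate on the cylindrical ends is Fredholm from $W^{1,2}$ to $L^2$. Forms orthogonal to its image are smooth and decay exponentially with all derivatives. A nondegenerate translation invariant operator on a cylinder is invertible.
* **(A2)** For a fibrewise complex structure $J$ that is bounded with bounded derivatives, elliptic regularity holds, with the estimate $\|\xi\|_2\lesssim\|(d\xi)^{0,1}_J\|_1+\|\xi\|_1$. The constant depends only on those bounds. Solutions of (1) of class $W^{2,2}_{loc}$ are smooth.
* **(A3)** Solutions of Floer's equation converge to nondegenerate limits exponentially, with all derivatives.
* **(A4)** Let $u_m$ solve $(du_m-Y_m)^{0,1}=0$ on a disc, with values in a compact set, for a $C^\infty$-bounded sequence of domain-dependent compatible structures. If $Y_m\to0$ in $C^\infty$ and the energies tend to $0$, then $du_m\to0$ uniformly on smaller discs.

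## 3. Solutions of small energy

The actions of fixed points of $\phi$ and $\phi^2$ are $A_1(x)=-G(x)$ and $A_2(y)=-G(y)-G(\phi y)$. For $(v,u)\in\mathcal M^i(y,x^+,x^-)$ put
$$\Delta=A_2(y)-A_1(x^+)-A_1(x^-).$$
Stokes' theorem gives $\int_\Sigma u^*\omega=\Delta$. Integrating the Hamiltonian term by parts in $s$ shows that the energy $E(u)=\frac12\int_\Sigma|du-Y|_{J_v}^2$ satisfies
$$|E(u)-\Delta|\le2\sup|\partial_sH|.\tag{2}$$

**Lemma 2.** *Fix $N$ and $\delta>0$, and let $H$ be sufficiently small. If $(v,u)\in\mathcal M^i(y,x^+,x^-)$ with $i\le N$ and $\Delta=0$, then $y=x^+=x^-$, and $u$ is $\delta$-close in $C^1$ to the constant map at that point.*

*Proof.* Consider any sequence of such solutions $u_m$ for Hamiltonians $H_m\to0$. By (2) their energies tend to zero. By (J2) and (A4), applied on discs of a fixed radius, $\sup|du_m|\to0$.

The points $z$ and $\theta^2z$ are joined by a path of length bounded independently of $z$, and $u_m(z)=\phi^2(u_m(\theta^2z))$. Hence the distance from $u_m(z)$ to $\operatorname{Fix}\phi^2$ tends to zero uniformly in $z$. That set is finite and $\tilde\Sigma$ is connected. So for large $m$ the map $u_m$ is uniformly close to one of its points, and all limits of $u_m$ equal that point. ∎

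## 4. One obstruction space for all complex structures

Fix $x\in\operatorname{Fix}\phi$. Let $V\to\Sigma$ be the flat symplectic bundle whose sections are the maps $\xi:\tilde\Sigma\to T_xM$ with $\xi(z)=D\phi_x\,\xi(\theta z)$. Write $d$ for its flat connection. Give $V$ the complex structure $I_z=J_{\phi,t(z)}(x)$ and the associated metric. All of this is pulled back from $Z$.

Put $\bar\partial\xi=(d\xi)^{0,1}_I$. The asymptotic operators $I\partial_t$ are nondegenerate, because $D\phi_x$ and $D\phi_x^2$ have no nonzero fixed vectors. By (A1), the space
$$\mathcal C=(\operatorname{im}\bar\partial)^\perp\subset L^2(\Lambda^{0,1}\otimes V)$$
has finite dimension $k=k_x$ and lies in $W^{1,2}$.

**Lemma 3.** *The involution $\gamma^*$ acts on $\mathcal C$ as $-1$.*

*Proof.* It is an isometry commuting with $\bar\partial$, so it preserves $\mathcal C$. Suppose $c\in\mathcal C$ is invariant. The $L^2$ product of one-forms is conformally invariant, so $c=\pi^*\bar c$ for an $L^2$ form $\bar c$ of type $(0,1)$ on $Z$. For each smooth compactly supported section $\eta$ over $Z$,
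$$2\langle\bar c,\bar\partial_Z\eta\rangle=\langle c,\bar\partial\pi^*\eta\rangle=0.$$
The operator $\bar\partial_Z$ is invertible by (A1), so the forms $\bar\partial_Z\eta$ are dense in $L^2$. Hence $\bar c=0$. ∎

Choose a unit vector field $e$ on $\Sigma$, independent of $s$ on the ends. For a complex structure $J$ on $V$ and a $V$-valued one-form $\alpha$, put
$$\ell_J\alpha=\alpha(e)+J\alpha(je)=2\alpha^{0,1}_J(e).$$
Thus $\ell_J\alpha=0$ exactly when $\alpha$ is complex linear. The field $e$ serves only to make the target independent of $J$. Let $X=W^{2,2}(V)\oplus\mathcal C$, with the $\gamma$-invariant norm $\|(\xi,c)\|_X=\|\xi\|_2+\|c\|$.

**Lemma 4.** *Let $J$ be any compatible complex structure on $V$ that is bounded with bounded derivatives. Then*
$$L_J:X\to W^{1,2}(V),\qquad L_J(\xi,c)=\ell_J(d\xi+c),$$
*is invertible, and $\|L_J^{-1}\|$ is bounded in terms of the bounds on $J$.*

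*Proof.* Let $\|\cdot\|_J$ be the $L^2$ norm defined by $\omega(\cdot,J\cdot)$. Expanding the square gives
$$\|\ell_J\alpha\|_J^2=\|\alpha\|_J^2-q(\alpha),\qquad q(\alpha)=2\int_\Sigma\omega\big(\alpha(e),\alpha(je)\big).\tag{3}$$
The form $q$ does not involve $J$, so we may evaluate it using $I$. This gives $q(\alpha)=\|\alpha_I^{1,0}\|^2-\|\alpha_I^{0,1}\|^2$.

A form $c\in\mathcal C$ has type $(0,1)$ for $I$ and is orthogonal to $\bar\partial\xi$. Therefore $q(d\xi+c)=q(d\xi)-\|c\|^2$. Also $q(d\xi)=\int_\Sigma d\big(\omega(\xi,d\xi)\big)=0$, first for compactly supported $\xi$ and then by density. Substituting in (3), we obtain, for $\xi\in W^{1,2}$,
$$\boxed{\ \|\ell_J(d\xi+c)\|_J^2=\|d\xi+c\|_J^2+\|c\|^2.\ }\tag{4}$$

Take $J=I$ and $c=0$. Then (4) shows that $\ker\bar\partial$ consists of parallel sections. These are fixed vectors of $D\phi_x$, hence zero. As $\bar\partial$ is Fredholm, $\|\xi\|_1\lesssim\|\bar\partial\xi\|\le\|d\xi\|$.

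For general $J$, (4) now gives $\|\xi\|_1+\|c\|\lesssim\|L_J(\xi,c)\|$. By (A2),
$$\|(\xi,c)\|_X\lesssim\|L_J(\xi,c)\|_1.\tag{5}$$

The operator $L_I$ is onto, by the definition of $\mathcal C$ and elliptic regularity. Join $I$ to $J$ by the usual fibrewise contraction of the space of compatible complex structures. This gives a norm-continuous path of operators satisfying (5) uniformly. By the Neumann series, invertibility propagates along the path in steps of a fixed size. ∎

## 5. The local count

Keep $x$, $\mathcal C$ and $k$ as in §4.

**Lemma 5.** *For sufficiently small $H$ there is a continuous map $c:S^k\to\mathcal C$ with the following properties.*

1. *$c(-v)=-c(v)$, and $c(\tau v)=c(v)$ for $v\in S^{k-1}$.*
2. *For $i\le k$, the map $(v,u)\mapsto v$ is a bijection from $\mathcal M^i(x,x,x)$ to $P^i\cap c^{-1}(0)$.*
3. *The restriction $c|_{P^i}$ is smooth. A solution $(v,u)$ is regular exactly when the derivative of $c|_{P^i}$ at $v$ is onto.*

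*Proof.* **Coordinates.** Let $\psi_t$ be the exponential map of $g_t$ at $x$. Since $\phi\circ\psi_{t+1}=\psi_t\circ D\phi_x$, the twisted maps near $x$ are exactly the maps $u(z)=\psi_{t(z)}(\xi(z))$ for small sections $\xi$ of $V$. Pulling back by $D\psi_t$ turns $J_{v,z}$ into a complex structure $J_v(z,\xi)$. It turns $du-Y$ into $d\xi+b(z,\xi)$, where
$$b=(D\psi_t)^{-1}(\partial_t\psi_t\,dt-Y).$$
For $v\in S^k$ and small $a=(\xi,c)\in X$, define
$$F_v(\xi,c)=\ell_{J_v(z,\xi)}\big(d\xi+c+b(z,\xi)\big)\in W^{1,2}(V).$$
Equation (1) becomes $F_v(\xi,0)=0$.

Write $F_v=L_v+R_v$, where $L_v$ is the operator of Lemma 4 for $J=J_v(z,0)$. By (J2), the inverses $L_v^{-1}$ are uniformly bounded. The remainder has the form
$$R_v(\xi,c)=B_1(z,\xi)(d\xi+c)+B_2(z,\xi)+B_3(z,\xi),$$
where the coefficients have derivatives bounded uniformly in $v$, and:

* $B_1$ comes from $J_v(z,\xi)-J_v(z,0)$ and vanishes at $\xi=0$;
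* $B_2$ comes from $\partial_t\psi_t$ and is $O(|\xi|^2)$, because $\psi_t(0)=x$ and $D\psi_t(0)=\mathrm{id}$ for all $t$;
* $B_3$ comes from $Y$, is supported in $1\le s\le2$, and has $C^2$ norm $\lesssim\epsilon:=\|H\|_{C^3}$.

The Sobolev embeddings $W^{2,2}\subset C^0\cap W^{1,4}$ and $W^{1,2}\subset L^4$ hold on $\Sigma$, and $\|fg\|_1\lesssim(\|f\|_{L^\infty}+\|df\|_{L^4})\|g\|_1$. The product and chain rules therefore give, for small $\|a\|_X$,
$$\|R_v(0)\|_1\lesssim\epsilon,\qquad \|DR_v(a)\|\lesssim\|a\|_X+\epsilon.\tag{6}$$
For any $\xi\in W^{2,2}$ with small $C^1$ norm, estimating $R_v(\xi,0)$ and its first derivative pointwise gives
$$\|R_v(\xi,0)\|_1\lesssim\|\xi\|_{C^1}\|\xi\|_2+\epsilon.\tag{7}$$

**Definition of $c$.** Choose $r>0$ small, and then $\epsilon$ small. By (6), for every $v$ the map $-L_v^{-1}R_v$ is a $\frac12$-contraction of the closed $r$-ball of $X$ into its interior. So $F_v$ has a unique zero
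$$a(v)=(\xi(v),c(v))$$
in this ball. Moreover, on the ball $DF_v$ is invertible and $\|a-a'\|_X\lesssim\|F_v(a)-F_v(a')\|_1$. In particular,
$$\|a(v')-a(v)\|_X\lesssim\|F_{v'}(a(v))-F_v(a(v))\|_1.$$
As $v'\to v$, the right side tends to zero by (J2) and dominated convergence. Thus $c$ is continuous.

**Proof of 1.** The equation $F_v=0$ says that $d\xi+c+b$ is complex linear, a condition that does not involve $e$. By (J1) and the $\gamma$-invariance of $t$ and $Y$, the map $\gamma^*$ carries zeros of $F_v$ to zeros of $F_{-v}$. It preserves the $r$-ball, so uniqueness and Lemma 3 give
$$c(-v)=\gamma^*c(v)=-c(v).$$
Also $F_{\tau v}=F_v$, so $c(\tau v)=c(v)$.

**Proof of 2.** If $v\in P^i$ and $c(v)=0$, then $\xi(v)$ defines a smooth solution of (1) with all limits equal to $x$.

Conversely, let $(v,u)\in\mathcal M^i(x,x,x)$. Here $\Delta=0$. By Lemma 2, $u$ corresponds to a section $\xi$ whose $C^1$ norm is as small as we wish. By (J3) and (A3), $\xi\in W^{2,2}$. Since $L_v(\xi,0)=-R_v(\xi,0)$, estimates (5) and (7) give
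$$\|\xi\|_2\lesssim\|\xi\|_{C^1}\|\xi\|_2+\epsilon.$$
Absorbing the first term yields $\|\xi\|_2\lesssim\epsilon$. For small $H$, the point $(\xi,0)$ therefore lies in the $r$-ball and equals $a(v)$.

**Proof of 3.** By (J3), $F_v(a)$ is smooth in $(v,a)$ for $v\in P^i$. The implicit function theorem shows that $a(v)$ is smooth there, and that $\partial_vF=-\Lambda\circ Da$, where $\Lambda=DF_v(a(v))$ is invertible. At a solution, the linearization of the parametrized equation (1) is thus
$$(\dot v,\dot\xi)\longmapsto\partial_vF\,\dot v+\Lambda(\dot\xi,0)=\Lambda\big(\dot\xi-D\xi(\dot v),\,-Dc(\dot v)\big).$$
This is onto exactly when $Dc:T_vP^i\to\mathcal C$ is onto. ∎

We use Borsuk's theorem [Bo] in the following form.

**Lemma 6.** *Let $c:S^k\to\mathbb R^k$ be continuous and odd, and smooth with invertible derivative near each zero. Then the number of antipodal pairs of zeros is odd.*

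*Proof.* Odd maps are sections of the sum of $k$ copies of the tautological line bundle over $\mathbb RP^k$. We can smooth $c$ away from its zeros without creating new ones. Any two transverse sections have the same number of zeros mod 2, and the section $(\nu_1,\dots,\nu_k)$ has exactly one. ∎

**Proposition 7.** *For regular data with $H$ sufficiently small, $\mathcal M^i(x,x,x)$ is empty for $i<k_x$, and consists of an odd number of points for $i=k_x$.*

*Proof.* If $i<k$, no linear map $T_vP^i\to\mathcal C$ is onto. By regularity and Lemma 5, $c$ has no zeros on $P^i$, and $\mathcal M^i(x,x,x)$ is empty.

Every point of $S^k$ outside $P^k\sqcup(-P^k)$ has the form $\pm\tau^mv$ with $v\in P^i$ and $i<k$: delete its leading zeros and adjust the sign. By Lemma 5(1), $c$ does not vanish at such a point.

So all zeros of $c$ lie in the open set $P^k\sqcup(-P^k)$, and they are nondegenerate by Lemma 5(3). By Lemma 5(2), their antipodal pairs correspond to the points of $\mathcal M^k(x,x,x)$. Now apply Lemma 6. ∎

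## 6. Proof of Theorem 1

Choose $N$ with $N\ge k_x$ for all $x\in\operatorname{Fix}\phi$. Take $H$ small enough for Lemma 2, and for Proposition 7 at each of these finitely many points. Require also that $2\sup|\partial_sH|$ be less than every nonzero value of $|\Delta|$. By (2), every solution of (1), for every $i$, then has $\Delta\ge0$.

Tensor both complexes with $\mathbb F_2((h))$. Filter the source by $A_1(x^+)+A_1(x^-)$ and the target by $A_2(y)$. These filtrations are finite, and $\wp$ respects them.

The energy of a cylinder counted by $d$ or $d_{eq}$ is the difference of the actions of its limits. So nonconstant cylinders strictly raise the action. Constant cylinders do not contribute to $d$. In $d^{i,\pm}$ they come in families indexed by the unparametrized gradient lines from $\pm p_i$ to $p_0$. These families have dimension $i-1$, and for $i=1$ each is a single point. The associated graded differentials are therefore
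$$h(1+\mathrm{swap})\qquad\text{and}\qquad h(1+\phi).$$

In each graded complex the involution permutes the basis. A free orbit spans an acyclic summand, and a fixed basis element spans a summand with zero differential. The two cohomologies thus have bases $\{x\otimes x\}$ and $\{x\}$, both indexed by $\operatorname{Fix}\phi$.

In these bases the associated graded map of $\wp$ induces a square matrix $T$ over $\mathbb F_2[[h]]$. Its entries are
$$T_{x'x}=\sum_ih^i\,\#\mathcal M^i(x',x,x)\quad\text{if }A_1(x')=A_1(x),$$
and zero otherwise. By Lemma 2, the off-diagonal entries are divisible by $h^{N+1}$. By Proposition 7,
$$T_{xx}\equiv h^{k_x}\pmod{h^{k_x+1}}.$$
Dividing column $x$ by $h^{k_x}$, for each $x$, gives a matrix congruent to the identity mod $h$. So $T$ is invertible over $\mathbb F_2((h))$.

Thus $\wp\otimes\mathbb F_2((h))$ is a quasi-isomorphism on the associated graded complexes. The filtrations are finite, so by the five lemma it is a quasi-isomorphism. Since inverting $h$ commutes with taking cohomology, Theorem 1 follows. ∎

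**Remark.** Our smallness threshold for $H$ depends on the almost complex structures, whereas Seidel's depends only on $\phi$. This does not affect the statement in [Se, Addendum 1.4]. To pass between thresholds one can use the standard homotopy argument, which is not needed above. Keep $J_\phi$ and $J_{eq}$ fixed, join the product data by a generic path that rescales $H$, and repeat the construction of $\wp$ over $P^i\times[0,1]$. The two extra boundary faces make the resulting count a chain homotopy between the two products.
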